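\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Possible and typical scaling laws for reconnecting quantum vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exponents in the laws $\delta\sim|t-t_r|^{\alpha_\pm}$ for the approach ($-$) and separation ($+$) of reconnecting quantum vortices are determined analytically for smooth solutions of the full three-dimensional Gross--Pitaevskii equation. The \emph{primary} result is a classification. For reconnections of finite order, the pairs $(\alpha_-,\alpha_+)$ that occur are exactly the pairs of positive rational numbers, so the dimensional $1/2$ law is not universal. Any non-degenerate reconnection can be given any such pair, including the disputed $(1/3,2/3)$, by an arbitrarily small change of the initial condition that leaves the vortex lines at $t_r$ unaltered. Nevertheless, the exceptions have probability zero. If arbitrarily weak noise is added to any smooth initial condition, then almost surely every reconnection, for all time, has $\alpha_\pm=1/2$. This remains true when the noise respects the symmetries of the orthogonal or anti-parallel configurations. A \emph{secondary} result concerns orthogonal vortices without noise. If their initial distance $\delta_0$ is small, they are proved to reconnect at $t_r\approx\delta_0^2/2$ with $\delta^2\approx(\sqrt{17}\pm1)|t-t_r|$. In this limit, exponents fitted over a finite range are biased below $1/2$ before reconnection and above $1/2$ after it.
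\end{abstract}

\section{Background}

A tangle of quantum vortices changes its topology through reconnections. The quantity most often used to compare one reconnection with another is the minimum distance $\delta(t)$ between the two lines, which near the reconnection time $t_r$ is fitted to
\begin{equation}\label{eq:law}
\delta(t)\simeq C_\pm|t-t_r|^{\alpha_\pm},
\end{equation}
with $-$ for $t<t_r$ and $+$ for $t>t_r$. If the circulation is the only relevant parameter, then $\alpha_\pm=1/2$. This \emph{dimensional scaling} is supported by filament calculations \citep{deWaele94} and by experiments in helium \citep{Bewley08,Fonda19}.

Gross--Pitaevskii calculations have been less unanimous. \citet{Zuccher12} fitted exponents below $1/2$ before reconnection and above $1/2$ after it. \citet{Rorai16}, hereafter RSKS, found $(\alpha_-,\alpha_+)=(1/2,1/2)$ for anti-parallel vortices, but $(1/3,2/3)$ for orthogonal vortices with initial distances $2\le\delta_0\le6$. They suggested that the alignment of the lines is responsible.

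Later work has favoured the dimensional scaling. \citet{Villois17} measured $1/2$ in every configuration they examined, usually with $C_+>C_-$ \citep[see also][]{Villois20}. For orthogonal vortices, \citet{Galantucci19} obtained $(0.48,0.49)$ at the smallest distances and $(0.40,0.60)$ at intermediate ones. The $1/2$ law is now commonly called universal. But has that been shown?

Only in part. \citet{Nazarenko03} and \citet{Villois17} derive the law from an assumed form of the wave function at $t_r$. \citet{Berry07} show by local expansion that hyperbolic reconnections, and the birth and death of loops, are the generic events of a complex field. The closest rigorous work is that of \citet{Enciso21}, who construct Gross--Pitaevskii solutions with any prescribed sequence of reconnections, all obeying the $1/2$ law. These papers do not say which other exponents the equation allows. Nor do they show that the nonlinear evolution of a given configuration avoids them, a real concern when symmetry forces the reconnection onto an axis.

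This paper answers both questions for the limit $t\to t_r$, without dropping the nonlinear term. It will be shown that:
\begin{itemize}
\item Every pair of positive rational exponents occurs, and no other pair occurs at a reconnection of finite order (Theorem \ref{th:all} and Corollary \ref{co:rational}).
\item Within every finite symmetry class, almost every initial condition produces only the pair $(1/2,1/2)$ (Theorem \ref{th:typical}).
\item Closely spaced orthogonal vortices obey the $1/2$ law even without noise, with explicit, unequal coefficients (Theorem \ref{th:ortho}).
\end{itemize}

The equation, definitions and initial conditions come first, followed by two tools for extracting $\delta(t)$ from the wave function. The anomalous, typical and orthogonal cases are then treated in turn. The last sections compare the results and list what remains open.

\section{Equations, definitions and initial conditions}

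In the units of RSKS, the Gross--Pitaevskii equation for $\psi=\psi_r+i\psi_i$ is
\begin{equation}\label{eq:GP}
\mathcal E(\psi):=2i\,\partial_t\psi+\nabla^2\psi+(1-|\psi|^2)\psi=0 .
\end{equation}
The domain will be a periodic cube $\mathbb T^3$. For data in the Sobolev space $H^s$, $s\ge2$, there is a unique solution, continuous in $H^s$, for all positive and negative times \citep{Bourgain93,Burq04}. Because these spaces are algebras, Picard iteration shows that $\psi(\cdot,0)\mapsto\psi(\cdot,t)$ is a smooth map of $H^s$, with the backward evolution as its smooth inverse. Smooth data give solutions that are smooth in $(\bx,t)$.

\subsection{Events and reconnections}\label{sec:defs}

The vortex lines are the zeros of $\psi$. Their direction is given by the pseudo-vorticity of RSKS, normalised here as
\[
\bom=\nabla\psi_r\times\nabla\psi_i .
\]
Where $\bom\ne0$, the implicit function theorem shows that the lines are smooth and move smoothly. Their topology can therefore change only at an \emph{event}, meaning a point $(\bx_r,t_r)$ where $\psi=0$ and $\bom=0$. Write $\zeta=(\bx-\bx_r,t-t_r)$.

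\paragraph{Definition 2.1} \emph{An event has finite order if, for some $c>0$ and integer $\ell\ge1$,}
\begin{equation}\label{eq:order}
|\psi|^2+|\bom|^2\ge c|\zeta|^{2\ell}\qquad\text{\emph{for small }}|\zeta| .
\end{equation}

\paragraph{Definition 2.2} \emph{An isolated event is a reconnection if $\bx_r$ has arbitrarily small neighbourhoods $B$, each $C^1$-diffeomorphic to a closed ball, with these properties. At $t_r$ the zeros in $B$ form four arms, which run from $\bx_r$ to $\partial B$, meet only at $\bx_r$ and are transverse to $\partial B$. At nearby times they form two disjoint arcs, which pair the four ends differently for $t<t_r$ and $t>t_r$. The distance between the arcs is $\delta(t)$.}

\medskip
Away from $\bx_r$ the arcs converge smoothly to the arms as $t\to t_r$, so an arc can pass from one arm to another only near $\bx_r$. It follows that $\delta\to0$, that the closest points tend to $\bx_r$, and that $\delta(t)$ is independent of $B$ near $t_r$.

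A reconnection \emph{has exponents} $\alpha_\pm$ if the ratio of the two sides of \eqref{eq:law} tends to 1 for some $C_\pm>0$. The notation $F\asymp G$ will mean that $F/G$ lies between two positive constants.

\subsection{Choice of initial conditions}\label{sec:data}

\textbf{Symmetries.} Let $G$ be a finite group of isometries of $\mathbb T^3$, possibly trivial. Let $H_G$ be the real Hilbert space of $\psi\in H^6$ with $\psi\circ g=\psi$ for all $g\in G$. It is preserved by \eqref{eq:GP}. Reflections give the Neumann box of RSKS and the two symmetry planes of their anti-parallel case. The half-turn $(x,y,z)\mapsto(-x,-z,-y)$ exchanges their orthogonal vortices.

\medskip\noindent
\textbf{Noise.} Let $\psi_b\in H_G$ be any smooth configuration and $e_1,e_2,\dots$ an orthonormal basis of $H_G$ made of smooth functions. The noisy initial condition is
\begin{equation}\label{eq:noise}
\psi_0=\psi_b+\sum_n c_ne_n .
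\end{equation}
The $c_n$ are independent real random variables, each with a probability density, such that the sum converges almost surely in every $H^s$. Symmetrised Fourier modes with Gaussian amplitudes of rapidly decreasing variance are an example, however small the variances.

\medskip\noindent
\textbf{Orthogonal pairs.} With $a=\delta_0/2$, let $\psi_0$ be periodic and smooth in $(\bx,a)$ down to $a=0$. In a fixed neighbourhood of the origin let
\begin{equation}\label{eq:orthodata}
\psi_0=(x-a+iy)(x+a+iz)\,\mu(\bx,a),\qquad \mu\text{ smooth},\quad \mu_0=\mu(0,0)\ne0 .
\end{equation}
A product of two straight orthogonal vortices has this local form whenever the density profile is $r^2$ times a smooth positive function of $r^2$, as for the Pad\'e density of \citet{Berloff04}. Mirror images only alter $\mu$.

\subsection{Facts from real algebraic geometry}\label{sec:facts}

A set is semi-algebraic if it is a finite union of sets defined by finitely many polynomial equations and inequalities. A function is semi-algebraic if its graph is. The following standard results will be used \citep{Bochnak98}.
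\begin{itemize}
\item[(A)] A semi-algebraic set is a finite union of smooth manifolds. Its connected components are semi-algebraic. So is its image under a polynomial map, which has no greater dimension. A semi-algebraic curve is transverse to all small spheres about any of its points.
\item[(B)] Minimising a polynomial over a semi-algebraic family of compact sets gives a semi-algebraic function of the parameter. A positive semi-algebraic function of $t>0$ is asymptotic to $Ct^\alpha$ as $t\to0$, with $C>0$ and $\alpha$ rational.
\item[(C)] (\L ojasiewicz) Near an isolated zero, a non-negative polynomial is bounded below by a constant times a power of the distance to that zero.
\end{itemize}
Statement (C) also holds for real-analytic functions, so every isolated event of a real-analytic solution has finite order.

\section{Separation of vortex lines near an event: Methodology}

In this section and the next, the event is placed at $\bx=0$, $t=0$.

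\subsection{Non-degenerate events}

At an event $\nabla\psi_r$ and $\nabla\psi_i$ are parallel. There is therefore a phase $\theta$ for which $e^{-i\theta}\psi=u+iv$ has $\nabla u=0$ there. At the event, set
\begin{equation}\label{eq:kPQ}
\bk=\nabla v,\qquad P=\nabla\nabla u,\qquad Q=\nabla\nabla v,\qquad
D=(\tr Q)\,\bigl(\bk\cdot\operatorname{adj}(P)\bk\bigr),
\end{equation}
where adj is the adjugate. The event is \emph{non-degenerate} if $D\ne0$. If $P_\perp$ is the restriction of $P$ to the plane normal to $\bk$, this means that $\bk\ne0$, $\tr Q\ne0$ and $\det P_\perp\ne0$.

The first proposition is the known local mechanism for the dimensional scaling \citep{Nazarenko03,Berry07,Villois17,Enciso21}, put in the form needed here.

\begin{proposition}\label{pr:morse}
A non-degenerate event of a smooth solution is isolated. If $P_\perp$ is definite, a ring is born or dies. Otherwise the event is a reconnection and
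\begin{equation}\label{eq:half}
\delta(t)^2=\frac{4|t|}{|\lambda_\pm|}\bigl(1+O(|t|^{1/2})\bigr),
\end{equation}
where $\lambda_-<0<\lambda_+$ are the eigenvalues of $P_\perp/\tr Q$.
\end{proposition}

\begin{proof}
Take $z$ along $\bk$ and write $\br=(x,y)$. At the event \eqref{eq:GP} gives $\partial_tu=-\frac12\tr Q$, so $\partial(u,v)/\partial(t,z)$ is invertible. The zeros therefore form a smooth graph
\begin{equation}\label{eq:graph}
t=h(\br)=\frac{\br\cdot P_\perp\br}{\tr Q}+O(|\br|^3),\qquad z=O(|\br|^2).
\end{equation}
The vortex lines are the level curves of $h$, and the events are its critical points. By the Morse lemma, a change of variable $\br\mapsto\br+O(|\br|^2)$ makes $h$ exactly quadratic, so that the level curves become ellipses or hyperbolas.

The two branches of the hyperbola are $2|t/\lambda_\pm|^{1/2}$ apart. Points on opposite branches can be within $O(|t|^{1/2})$ of each other only where $|\br|=O(|t|^{1/2})$. In that region, undoing the change of variable and restoring $z$ multiplies distances by $1+O(|t|^{1/2})$.
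\end{proof}

\subsection{Moving the lines with the pseudo-vorticity}

For a degenerate event the quadratic terms are not enough. The next proposition shows that finitely many terms still suffice. Its proof adapts the deformation argument of \citet{Kuo69} and \citet{Kuiper72}, using a regularised form of the line velocity in Proposition 2 of RSKS. Neither function in it has to solve \eqref{eq:GP}.

\begin{proposition}\label{pr:jet}
Let a smooth function $\psi$ have a reconnection that satisfies \eqref{eq:order}. Let $\psi'=\psi+R$, with $R$ smooth and $R=O(|\zeta|^M)$, where $M=4\ell+2$. Then $\psi'$ has a reconnection of finite order at the same point, and $\delta'(t)/\delta(t)\to1$ as $t\to0$.
\end{proposition}

\begin{proof}
For $0\le s\le1$ let $\psi^s=\psi+sR$, with pseudo-vorticity $\bom^s$, and let $W=|\psi^s|^2+|\bom^s|^2$. Both $\psi^s-\psi$ and $\bom^s-\bom$ are $O(|\zeta|^{M-1})$, so $W\ge c'|\zeta|^{2\ell}$ near the origin, uniformly in $s$. Define
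\[
\bU=\frac{R_r\,\bom^s\times\nabla\psi^s_i-R_i\,\bom^s\times\nabla\psi^s_r}{W},
\]
with $\bU=0$ at $\zeta=0$. Then $\bU=O(|\zeta|^{M-2\ell})$, and its first derivatives are $O(|\zeta|^{M-4\ell})=O(|\zeta|^2)$. Hence $\bU$ is $C^1$. Integrating $d\bx/ds=\bU$ from $s=0$ to $1$ at fixed $t$ gives a local $C^1$ diffeomorphism $\Phi$ of space-time. It preserves $t$, fixes the origin and has the identity as its derivative there.

Since $\bU\cdot\nabla\psi^s=-R|\bom^s|^2/W$, along a trajectory
\[
\frac{d\psi^s}{ds}=R+\bU\cdot\nabla\psi^s=\frac{R}{W}\,|\psi^s|^2 .
\]
The factor $R/W$ is bounded, so $\psi^s$ vanishes either for all $s$ or for none. Thus $\Phi$ carries the arms and arcs of $\psi$ onto the zeros of $\psi'$, which has a reconnection. Finally, the closest points tend to the origin, where $\Phi$ and $\Phi^{-1}$ change distances by a factor tending to 1.
\end{proof}

\begin{corollary}\label{co:rational}
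Every reconnection of finite order has exponents, and they are positive rational numbers.
\end{corollary}

\begin{proof}
By Proposition \ref{pr:jet}, $\psi$ can be replaced by its Taylor polynomial of degree $M$. By (A), $B$ can then be taken to be a round ball. The zeros in $B$ for small $t>0$ form a semi-algebraic set with two components, one swept out by each arc, and each is semi-algebraic. So (B) applies to $\delta(t)^2$. The exponent is positive because $\delta\to0$. The same argument holds for $t<0$.
\end{proof}

\section{Anomalous reconnection: New scaling laws and their construction}

This section proves the converse of Corollary \ref{co:rational} in a strong form.

\begin{theorem}\label{th:all}
Let a smooth solution $\psi$ of \eqref{eq:GP} have a non-degenerate reconnection at $(\bx_r,t_r)$, and let $\alpha_-,\alpha_+$ be any positive rational numbers. For every small $\epsilon>0$ there is a smooth solution $\psi^\epsilon$ of \eqref{eq:GP}, defined for all time, such that:
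\begin{itemize}
\item[(i)] $\psi^\epsilon$ has a reconnection of finite order at $(\bx_r,t_r)$ with exponents $(\alpha_-,\alpha_+)$.
\item[(ii)] At time $t_r$, $\psi^\epsilon$ and $\psi$ have exactly the same vortex lines and events, and $\psi^\epsilon=\psi$ for $|\bx-\bx_r|\ge\epsilon$.
\item[(iii)] $\|\psi^\epsilon-\psi\|_{H^2}=O(\epsilon^{3/2})$ on every bounded time interval.
\end{itemize}
\end{theorem}

Solutions $\psi$ of the required kind exist, for example by Theorem \ref{th:ortho}. The construction has three parts: a planar model with the desired exponents, its extension off the plane, and its insertion into $\psi$.

\subsection{A planar model}

Choose an integer $N\ge1$ for which $N\alpha_-$ and $N\alpha_+$ are integers, and set $m_\pm=4N\alpha_\pm-1\ge3$. With $X=\xi^{2N}$ and $Y=\eta^{2N}$, define
\begin{equation}\label{eq:f}
f(\xi,\eta,t)=Y^3-X^3+3t(X^2+Y^2)-4t^3+t^2\bigl(Y^{m_-}-X^{m_+}\bigr).
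\end{equation}
For the pair $(1/3,2/3)$ one can take $N=3$, $m_-=3$ and $m_+=7$.

\begin{proposition}\label{pr:model}
The only common zero of $f$, $\partial_\xi f$ and $\partial_\eta f$ is the origin. At $t=0$ the zeros of $f$ are the lines $\eta=\pm\xi$. For $t>0$ they are two graphs over the $\xi$ axis, and for $t<0$ two graphs over the $\eta$ axis. The distance between the graphs is $\asymp|t|^{\alpha_\pm}$ as $t\to0^\pm$.
\end{proposition}

\begin{proof}
At $t=0$, $f=\eta^{6N}-\xi^{6N}$ and the claims are clear. For $t>0$, $f=0$ can be written as
\begin{equation}\label{eq:split}
Y^2(Y+3t)+t^2Y^{m_-}=(X-2t)^2(X+t)+t^2X^{m_+}.
\end{equation}
The right side is positive for $X\ge0$. The left side rises from $0$ to $\infty$, with positive derivative for $Y>0$. So the zeros are two graphs $\eta=\pm\eta_*(\xi,t)$ with $\eta_*>0$, and $\partial_\eta f\ne0$ on them. Their distance is $2\min_\xi\eta_*$.

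Let $t$ be small. For $X\le t$ the first term on the right of \eqref{eq:split} is at least $t^3$. For $X\ge t$ the second is at least $t^{m_++2}$. At $X=2t$ their sum is $2^{m_+}t^{m_++2}$. Hence the minimum of the right side is $\asymp t^{m_++2}$. This is less than $t^3$, so the corresponding $Y$ is less than $t$, and the left side then lies between $3tY^2$ and $5tY^2$. Therefore
\[
\min Y\asymp t^{(m_++1)/2},\qquad \min\eta_*\asymp t^{(m_++1)/(4N)}=t^{\alpha_+}.
\]
The case $t<0$ follows because $f$ only changes sign under $\xi\leftrightarrow\eta$, $m_+\leftrightarrow m_-$, $t\to-t$.
\end{proof}

The essential feature is the double root $X=2t$. It creates two narrow necks at $\xi\approx\pm(2t)^{1/(2N)}$ that exist only for $t>0$. Their width can therefore be set without affecting the approach.

\subsection{Proof of Theorem \ref{th:all}}

\textbf{Coordinates.} After multiplying by a constant phase, write $\psi(\bx,0)=u(\bx)+iv(\bx)$ with $\nabla u(0)=0$ and $\nabla v(0)\ne0$. On the surface $S=\{v=0\}$, $u$ has a non-degenerate saddle with Hessian $P_\perp$. The Morse lemma gives coordinates $(\xi,\eta)$ on $S$ in which $u=\eta^2-\xi^2$. Extend them so that $(\xi,\eta,v)$ are smooth, time-independent coordinates near the origin.

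\medskip\noindent
\textbf{Extension off the surface.} For an integer $J$, to be fixed below, let
\begin{equation}\label{eq:Psi}
\Psi=f(\xi,\eta,t)+iv+\sum_{j=2}^{J+1}g_j(\xi,\eta,t)\,v^j .
\end{equation}
In these coordinates $\nabla^2$ is $|\nabla v|^2\partial_v^2$ plus terms with at most one $v$-derivative. The coefficient of $v^{j-2}$ in the Taylor expansion of $\mathcal E(\Psi)$ is therefore
\[
j(j-1)\,|\nabla v|^2\big|_S\;g_j+(\text{terms determined by }f,g_2,\dots,g_{j-1}).
\]
As in the Cauchy--Kovalevskaya recursion, smooth complex $g_j$ can be chosen in turn to make these coefficients vanish. Then $\mathcal E(\Psi)$ is $v^J$ times a smooth function.

Because $\Im\Psi=v(1+O(v))$ and $\Re\Psi=f+O(v^2)$, the zeros of $\Psi$ near the origin are exactly $\{v=0,\ f=0\}$. Its pseudo-vorticity is $\bom_\Psi=\nabla f\times\nabla v+O(v)$, so
\[
|\Psi|^2+|\bom_\Psi|^2\ge c\bigl(v^2+f^2+(\partial_\xi f)^2+(\partial_\eta f)^2\bigr).
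\]
By Proposition \ref{pr:model} and (C), $\Psi$ has a reconnection of finite order, with an $\ell$ that depends only on $f$. It has exponents by Corollary \ref{co:rational}. The coordinates distort distances by bounded factors, so these exponents are $(\alpha_-,\alpha_+)$. Now fix $M=4\ell+2$ and $J=2M$.

\medskip\noindent
\textbf{Insertion.} Let $\chi(\bx)=\chi_1(\bx/\epsilon)$, where $0\le\chi_1\le1$ is smooth, equals 1 near the origin and is supported in the unit ball. Let $\psi^\epsilon$ be the solution of \eqref{eq:GP}, forwards and backwards in time, with
\[
\psi^\epsilon(\cdot,0)=\chi\,\Psi(\cdot,0)+(1-\chi)\,\psi(\cdot,0).
\]
For $|\bx|\le\epsilon$ the imaginary part is $v(1+O(v))$, which vanishes only on $S$. On $S$ the real part is
\[
\chi\,(\eta^{6N}-\xi^{6N})+(1-\chi)(\eta^2-\xi^2).
\]
This is $\eta^2-\xi^2$ times a smooth function that is positive except at the origin. The zeros are thus unchanged and no event has been added, which proves (ii).

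Next, $\Psi(\cdot,0)-\psi(\cdot,0)=O(|\bx|^2)$. So $\psi^\epsilon(\cdot,0)-\psi(\cdot,0)$ and its first two derivatives are bounded uniformly in $\epsilon$, and are supported in a volume $O(\epsilon^3)$. Smooth dependence on the data in $H^2$ gives (iii).

For (i), let $R=\psi^\epsilon-\Psi$. Near the origin $R(\bx,0)=0$ and
\[
2i\,\partial_tR=-\nabla^2R+b_1R+b_2\overline R-\mathcal E(\Psi),
\]
with $b_1,b_2$ smooth. Every time derivative of $\mathcal E(\Psi)$ is $O(|\bx|^J)$. Differentiating in $t$ gives, by induction,
\[
\partial_t^nR(\bx,0)=O(|\bx|^{J-2n+2}),\qquad1\le n\le M .
\]
With $J=2M$, all Taylor coefficients of $R$ of total degree below $M$ vanish. Proposition \ref{pr:jet} then transfers the reconnection and its exponents from $\Psi$ to $\psi^\epsilon$. \qed

\subsection{What the pair $(1/3,2/3)$ requires}

The next result restricts the exponents of any solution, using only derivatives at the event.

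\begin{proposition}\label{pr:needs}
Let a reconnection of a smooth solution have exponents $\alpha_\pm$ and $\bk\ne0$. If $\tr Q\ne0$, then $\alpha_\pm\le1/2$. If $\det P_\perp\ne0$, then $\alpha_+=\alpha_-$.
\end{proposition}

\begin{proof}
If $\tr Q\ne0$, the zeros form the graph \eqref{eq:graph}, with $\nabla h\ne0$ away from the origin. The arms $h=0$ bound four sectors, on which the sign of $h$ alternates. Each of the two sectors where $h$ has the sign of $t$ contains two ends, and hence one arc. The segment joining the projections of the closest points must therefore meet $h=0$. On this segment $h-t$ vanishes at both ends, takes the value $-t$ and has a bounded second derivative. Hence $|t|\le C\delta^2$.

If $\det P_\perp\ne0$, solve $v=0$ for $z$ and substitute into $u$. The Morse lemma with parameter $t$ reduces $u=0$ to $\eta^2-\xi^2=g(t)$, with $g$ smooth. Thus $\delta\asymp|g|^{1/2}$. Since exponents exist, $g$ has a first non-zero Taylor term, and this fixes the same exponent on both sides.
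\end{proof}

So $(1/3,2/3)$ requires either $\nabla\psi=0$ at the event, or both $\tr Q=0$ and $\det P_\perp=0$. The solutions constructed above for this pair are of the second kind.

\section{Typical reconnection: The dimensional scaling}

Could a simulation meet an anomalous reconnection without being tuned to it? Symmetry can make coincidences persistent, so the question has to be asked within each symmetry class.

\begin{theorem}\label{th:typical}
For any $G$ and $\psi_b$, the solution of \eqref{eq:GP} with initial condition \eqref{eq:noise} has the following properties with probability one. All of its events, for $-\infty<t<\infty$, are non-degenerate. Only finitely many occur in any bounded time interval. Every reconnection obeys \eqref{eq:half}, so that $\alpha_-=\alpha_+=1/2$.
\end{theorem}

The proof is a dimension count of the kind used for Thom's transversality theorem \citep{Golubitsky73}. The points to be checked are that the initial condition alone supplies enough freedom, and that no symmetry upsets the count.

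\begin{proof}
\textbf{Derivatives allowed by the symmetry.} Fix a subgroup $K$ of $G$, and let $\Sigma$ be the set of points whose stabiliser is exactly $K$. Finitely many such sets cover $\mathbb T^3$, so it suffices to treat one. Let $V$ and $\mathcal S$ be the spaces of real vectors and real symmetric matrices that are invariant under the linear parts of $K$. If $d=\dim V$, then $\Sigma$ is a manifold of dimension $d$. Put $\sigma=\dim\mathcal S$, and note that $\mathcal S$ contains the identity matrix.

For $\psi\in H_G$ and $\bx\in\Sigma$, the triple $(\psi,\nabla\psi,\nabla\nabla\psi)$ lies in
\[
E=\mathbb C\times(V+iV)\times(\mathcal S+i\mathcal S),\qquad\dim_{\mathbb R}E=2+2d+2\sigma .
\]
Every element of $E$ arises in this way. To see this, multiply the corresponding quadratic polynomial by a radial cut-off of small support about $\bx$, and copy the result to the other points of the $G$-orbit.

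\medskip\noindent
\textbf{Codimension of the degenerate events.} Let $\mathcal D\subset E$ be the set of triples that describe a degenerate event. By \eqref{eq:kPQ} it is the image of the algebraic set $\{D=0\}$ under
\[
(e^{i\theta},\bk,P,Q)\mapsto\bigl(0,\ ie^{i\theta}\bk,\ e^{i\theta}(P+iQ)\bigr),\qquad\bk\in V,\quad P,Q\in\mathcal S .
\]
This map is polynomial and proper, so $\mathcal D$ is closed and semi-algebraic.

If $d\ge1$, the polynomial $D$ is not identically zero: take $P=Q=I$ and $\bk\ne0$. By (A), $\dim\mathcal D\le(1+d+2\sigma)-1$. If $d=0$, the condition $\psi=0$ gives $\dim\mathcal D\le2\sigma$. In every case
\begin{equation}\label{eq:codim}
\operatorname{codim}\mathcal D\ge d+2,\qquad\text{whereas}\qquad\dim(\Sigma\times\mathbb R)=d+1 .
\end{equation}

\medskip\noindent
\textbf{Freedom in the initial condition.} Define $\mathcal J:H_G\times\Sigma\times\mathbb R\to E$ by
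\[
\mathcal J(\psi_0,\bx,t)=(\psi,\nabla\psi,\nabla\nabla\psi)(\bx,t).
\]
This map is $C^1$, because $\psi\in H^6\subset C^4$ and $\partial_t\psi\in H^4\subset C^2$. Its derivative with respect to $\psi_0$ is the linearised evolution, which is invertible on $H_G$, followed by evaluation at $\bx$, which is onto $E$. The derivative is therefore onto.

Since $E$ has finite dimension, the derivative is still onto when restricted to the span of $e_1,\dots,e_n$, for some $n$. By continuity the same $n$ works nearby. Cover $H_G\times\Sigma\times\mathbb R$ by countably many such neighbourhoods, each the product of a closed ball in $H_G$ and a compact set.

\medskip\noindent
\textbf{Probability.} Take one of these neighbourhoods. The initial conditions for which it contains a point of $\mathcal J^{-1}(\mathcal D)$ form a closed, hence measurable, set. Fix $c_{n+1},c_{n+2},\dots$. Then $\mathcal J$ is a submersion in the $n+d+1$ variables $(c_1,\dots,c_n,\bx,t)$. By (A) and \eqref{eq:codim}, $\mathcal J^{-1}(\mathcal D)$ lies in finitely many $C^1$ manifolds of dimension at most $n-1$. Their projections onto $(c_1,\dots,c_n)$ have zero Lebesgue measure.

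These $n$ variables have a joint density and are independent of the rest, so Fubini's theorem gives probability zero. Summing over the countable cover shows that almost surely there is no degenerate event. The events in a bounded closed time interval then form a compact set of isolated points, which is finite. Proposition \ref{pr:morse} completes the proof.
\end{proof}

\section{Orthogonal results: approach and separation}

Theorem \ref{th:typical} says nothing about one prescribed initial condition, and it does not guarantee that a reconnection takes place. For closely spaced orthogonal vortices both points can be settled.

\begin{theorem}\label{th:ortho}
Fix $T>1/2$ and $\epsilon>0$. For all sufficiently small $\delta_0$, the solution with initial condition \eqref{eq:orthodata} has exactly one event during $0\le t\le T\delta_0^2$ in a neighbourhood of the origin of size proportional to $\delta_0$. It is a non-degenerate reconnection of the two vortices, with
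\begin{equation}\label{eq:ortholaw}
t_r=\tfrac12\delta_0^2+O(\delta_0^3),\qquad
\lim_{t\to t_r^\pm}\frac{\delta(t)^2}{|t-t_r|}=\sqrt{17}\pm1+O(\delta_0).
\end{equation}
Furthermore, the distance between the vortices in this neighbourhood satisfies
\begin{align*}
2-\epsilon&\le\frac{\delta^2}{t_r-t}\le\sqrt{17}-1+\epsilon&&\text{for }0\le t<t_r,\\
\sqrt{17}+1-\epsilon&\le\frac{\delta^2}{t-t_r}\le6+\epsilon&&\text{for }t_r<t\le T\delta_0^2 .
\end{align*}
\end{theorem}

\begin{proof}
\textbf{Rescaling.} The solution is smooth in $(\bx,t,a)$, and \eqref{eq:GP} gives $\partial_t\psi=i\mu_0$ where all three vanish. By Taylor's theorem,
\begin{equation}\label{eq:limit}
\frac{\psi(a\bx,a^2t)}{\mu_0a^2}=\Pi(\bx,t)+O(a),\qquad\Pi=(x-1+iy)(x+1+iz)+it,
\end{equation}
together with all derivatives, on compact sets. The polynomial $\Pi$ is one of the solutions of the linear Schr\"odinger equation with which \citet{Bialynicki00} illustrated the switchover of two lines. What is needed here is its separation law. The scaled variables will be used from now on, which leaves $\delta^2/|t-t_r|$ unchanged.

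\medskip\noindent
\textbf{The event of $\Pi$.} Put $p=(y+z)/2$ and $q=(y-z)/2$, so that squared lengths are $x^2+2p^2+2q^2$. Then $\Pi=(x+ip)^2-(1-iq)^2+it$, and its zeros satisfy
\begin{equation}\label{eq:zeros}
x^2-p^2+q^2=1,\qquad 2xp+2q+t=0 .
\end{equation}
An event requires $x+ip=0$. For $t\ge0$ the only one is at $q=-1$, $t=2$. At other times the zeros form two curves, $x+ip=\pm[(1-iq)^2-it]^{1/2}$, which are exchanged by the half-turn $(x,p)\mapsto(-x,-p)$. With $\tau=t-2$, adding the equations \eqref{eq:zeros} gives
\begin{equation}\label{eq:identity}
h_2(x,p):=p^2-x^2-2xp=\tau+(q+1)^2 .
\end{equation}
At the event $\theta=\pi/4$, $\bk$ is along the $q$ axis, $\tr Q=-\sqrt2$, and $P_\perp/\tr Q$ is the quadratic form $h_2$. Its eigenvalues relative to $x^2+2p^2$ solve $2\lambda^2+\lambda-2=0$. Hence
\[
\lambda_\pm=\frac{-1\pm\sqrt{17}}4,\qquad\frac4{|\lambda_\pm|}=\sqrt{17}\pm1,
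\]
and the eigendirections are $p=-(1+\lambda_\pm)x$.

Distances will be measured in the cylinder $|q|\le L$, $x^2+p^2\le4L^2$. Here $L>1$ is large enough that, for $0\le t\le4T$, the curves meet its boundary only at the flat ends, where they are transverse.

\medskip\noindent
\textbf{Approach, $0\le t<2$.} On the curves, the real numbers $(x+1)y$ and $(x-1)z$ have sum $-t$ and product $(x^2-1)^2$. Therefore $|x^2-1|\le t/2$, and so $x^2\ge|\tau|/2$. Thus $x$ keeps one sign on one curve and the opposite sign on the other, which gives $\delta^2\ge2|\tau|$.

For an upper bound use the eigendirection $p=\kappa x$, where $\kappa=-(1+\lambda_-)\in(0,1)$. Along it \eqref{eq:zeros} is solved by
\[
q=-[1-(1-\kappa^2)x^2]^{1/2},\qquad t=-2q-2\kappa x^2 .
\]
As $x$ rises from $0$ to $(1-\kappa^2)^{-1/2}$, $t$ falls from 2 to a negative value. So every $t\in[0,2)$ is reached, with $q>-1$. At such a point \eqref{eq:identity} gives $|\lambda_-|(x^2+2p^2)<|\tau|$. Its image under the half-turn lies on the other curve, so $\delta^2<4|\tau|/|\lambda_-|$.

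\medskip\noindent
\textbf{Separation, $t>2$.} Let $w$ be the Cartesian coordinate along the $\lambda_+$ eigendirection. By \eqref{eq:identity}, $\lambda_+w^2\ge h_2\ge\tau$ on the curves. Equality throughout would require $q=-1$, hence $p^2=x^2$, at a point of that eigendirection. This is impossible. Since $w$ has opposite signs on the two curves, $\delta^2>4\tau/\lambda_+$. The two points with $q=-1$ have $x^2=p^2=\tau/2$, which gives $\delta^2\le6\tau$.

Altogether, for $\Pi$,
\begin{equation}\label{eq:bounds}
2\le\frac{\delta^2}{|\tau|}<\sqrt{17}-1\quad(-2\le\tau<0),\qquad
\sqrt{17}+1<\frac{\delta^2}{\tau}\le6\quad(\tau>0).
\end{equation}

\medskip\noindent
\textbf{Return to the nonlinear solution.} Near the event, \eqref{eq:limit} changes the function $h$ of \eqref{eq:graph} by $O(a)$, together with its derivatives. It therefore keeps a single non-degenerate critical point, whose critical value and Hessian change by $O(a)$. This gives \eqref{eq:ortholaw}, and the error term in \eqref{eq:half} is uniform in $a$. The stated inequalities thus hold in a time interval about the event whose length is independent of $a$.

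Elsewhere in the cylinder $\bom\ne0$ on the zeros of $\Pi$. There the implicit function theorem shows that no event appears and that the lines move by $O(a)$. The inequalities for the remaining times follow from \eqref{eq:bounds}.
\end{proof}

The strict inequalities in \eqref{eq:bounds} have a consequence for fitting. For $\Pi$, draw a chord on the graph of $\log\delta$ against $\log|\tau|$, from any given time to a time close enough to the reconnection. Its slope is below $1/2$ during the approach and above $1/2$ during the separation. These are the signs of the deviations reported by \citet{Zuccher12} and RSKS, although here both limiting exponents are $1/2$.

\section{Summary}

The scaling laws that the Gross--Pitaevskii equation allows are far more varied than the single law it typically produces.

\textbf{The possible laws}, for reconnections of finite order, are $\delta\simeq C_\pm|t-t_r|^{\alpha_\pm}$ with $\alpha_-$ and $\alpha_+$ independent, arbitrary positive rationals. All of them occur with identical vortex lines at $t_r$. No property of the lines at that instant, whether their angles, curvatures or Frenet--Serret frames, can therefore determine the exponents.

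\textbf{The typical law} is the dimensional one. It holds almost surely for every reconnection of a solution, whether in an isolated pair or a tangle. The symmetries of the orthogonal and anti-parallel configurations do not change this.

\textbf{For orthogonal vortices} with small $\delta_0$, the dimensional law holds without noise. The lines separate faster than they approach, with $C_+/C_-\to(\sqrt{17}+1)/4\approx1.28$ as $\delta_0\to0$, for every core profile covered by \eqref{eq:orthodata}.

\section{Discussion}

Several questions remain.
\begin{itemize}
\item First, what is the status of the exponents measured by RSKS? Theorem \ref{th:ortho} is not proved for their range $2\le\delta_0\le6$. Theorem \ref{th:typical} does apply there, and shows that limiting exponents $(1/3,2/3)$ would be destroyed by arbitrarily weak symmetric noise. Neither theorem contradicts a fit over intermediate distances. Evaluating $D$ in \eqref{eq:kPQ} at a computed event would test the limiting law without any fitting.

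\item Second, can a fit establish a limiting exponent? Not by itself. Take a solution from Theorem \ref{th:all} and any finite number of decades of small $|t-t_r|$. The two arcs are regular at those times, so all initial conditions close enough in $H^6$ reproduce the anomalous law over that range, to any given accuracy. Yet almost all of them have only $1/2$ as a limiting exponent.

\item Third, can anomalous laws extend to macroscopic distances? Those constructed here are established only deep inside the core. A rigorous connection with filament motion is now available for a single smooth closed vortex \citep{delPino26}, but it does not cover reconnection, and the orthogonal case with $\delta_0\gg1$ is still open.

\item Finally, what happens at events of infinite order? They have probability zero by Theorem \ref{th:typical}, but Corollary \ref{co:rational} does not cover them. Whether they can produce irrational exponents, or no power law at all, is not decided here.
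\end{itemize}

\end{document}
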